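\documentclass[a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\def\eps{\varepsilon}

\title{Colouring dense 3-graphs with independent neighbourhoods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A triangle-free graph whose minimum degree exceeds $(1/3+\eps)n$ has bounded chromatic number, and $1/3$ is best possible. The corresponding constant for 3-graphs in which every neighbourhood is independent is the chromatic threshold of $F_{3,2}=\{123,145,245,345\}$. Balogh, Butterfield, Hu, Lenz and Mubayi showed that it is at least $16/49$.

We raise this bound to $3/8$. We also prove that the threshold is exactly $3/8$ among 3-graphs that become $(2,1)$-colourable after the deletion of $\eta n^3$ edges, where $\eta>0$ is an absolute constant. We have not been able to remove this hypothesis, so the exact threshold in the unrestricted problem remains open.
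\end{abstract}

\section{Introduction}
A \emph{$3$-graph} $H$ consists of a vertex set $V(H)$ and a family of triples of vertices, called \emph{edges}. A set of vertices is \emph{independent} if it contains no edge. The \emph{chromatic number} $\chi(H)$ is the least number of independent sets needed to cover $V(H)$.

The \emph{neighbourhood} of a pair and the \emph{link} of a vertex are
\[
N(uv)=\{w:uvw\in H\},\qquad L(w)=\{uv:uvw\in H\}.
\]
If $H$ has $n$ vertices and $P$ is a set of pairs then we write $\mu(P)=|P|/\binom n2$. The \emph{minimum degree} of $H$ is $\delta(H)=\min_w\mu(L(w))$.

The \emph{chromatic threshold} $\delta_\chi(F)$ is the infimum of those $c$ for which the $F$-free 3-graphs $H$ with $\delta(H)\geq c$ have bounded chromatic number. The definition for 2-graphs is analogous, and in that case the thresholds are all known.

\begin{theorem}[Allen, B\"ottcher, Griffiths, Kohayakawa and Morris \cite{ABGKM}]
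If $F$ is a $2$-graph with $\chi(F)=r\geq3$ then
\[
\delta_\chi(F)\in\left\{\frac{r-3}{r-2},\ \frac{2r-5}{2r-3},\ \frac{r-2}{r-1}\right\}.
\]
\end{theorem}

The basic example is the triangle, whose threshold is $1/3$ by a construction of Hajnal (see \cite{ES}) and a theorem of Thomassen \cite{Th}. A graph is triangle-free exactly when all of its neighbourhoods are independent. A 3-graph has this property exactly when it contains no copy of
\[
F_{3,2}=\{123,145,245,345\},
\]
which is also known as $T_5$.

\begin{question}\label{main:qu}
What is $\delta_\chi(F_{3,2})$?
\end{question}

Call a 3-graph \emph{$(2,1)$-colourable} if its vertices can be split into classes $V_0,V_1$ so that each edge has exactly two vertices in $V_0$. Such 3-graphs are $F_{3,2}$-free. F\"uredi, Pikhurko and Simonovits \cite{FPS1,FPS2} proved that the densest of them are extremal for large $n$, so that $F_{3,2}$ has Tur\'an density $4/9$. They also proved a stability theorem for 3-graphs close to this density. In the other direction, the best result that we know of is the following.

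\begin{theorem}[Balogh, Butterfield, Hu, Lenz and Mubayi \cite{BBHLM}]
We have $\delta_\chi(F_{3,2})\geq16/49$.
\end{theorem}

In Section \ref{lower:sec} we improve this to $3/8$. In Section \ref{upper:sec} we prove a matching upper bound for all 3-graphs within a fixed distance of being $(2,1)$-colourable. These results fall short of a full answer to Question \ref{main:qu}, and Section \ref{qu:sec} describes what remains. Our one use of the regularity lemma is postponed to Section \ref{reg:sec}.

The following observation will be used throughout.

\begin{lemma}\label{link:lem}
Let $H$ be $F_{3,2}$-free and let $xyz$ be an edge of $H$. Then
\begin{itemize}
\item[(i)] $L(x)\cap L(y)\cap L(z)=\emptyset$;
\item[(ii)] no pair of $L(z)$ lies inside $N(xy)$.
\end{itemize}
\end{lemma}
\begin{proof}
A pair in all three links would have the edge $xyz$ in its neighbourhood. A pair of $L(z)$ inside $N(xy)$ would form, together with $z$, an edge inside $N(xy)$.
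\end{proof}

\section{Minimum degree 3/8}\label{lower:sec}

\begin{theorem}\label{lower:thm}
For every $\eps>0$, every $k\geq 1$ and all sufficiently large $n$ there is an $F_{3,2}$-free $3$-graph $H$ of order $n$ with $\delta(H)\geq3/8-\eps$ and $\chi(H)>k$. It can be made $(2,1)$-colourable by deleting a number of edges that depends only on $\eps$ and $k$. In particular $\delta_\chi(F_{3,2})\geq3/8$.
\end{theorem}

As in Hajnal's construction and those of \cite{BBHLM}, we attach a small 3-graph of high chromatic number to a large dense one. The small 3-graph is an analogue of the Borsuk graphs used by \L uczak and Thomass\'e \cite{LT}. We attach it by labelling pairs of vertices with points of a sphere.

\begin{lemma}\label{borsuk:lem}
For every $\eps>0$ and $k\geq 1$ there are a finite $F_{3,2}$-free $3$-graph $K$ with $\chi(K)>k$, a probability space $\Omega$, and events $S_x\subseteq\Omega$ for $x\in V(K)$, such that
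\begin{itemize}
\item[(i)] each $S_x$ has probability at least $2/3-\eps$;
\item[(ii)] $S_x\cap S_y\cap S_z=\emptyset$ for every edge $xyz$ of $K$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{lower:thm}]
Take $K$ from Lemma \ref{borsuk:lem}. Split $n$ vertices into sets $A,B,W$, where $W=V(K)$ and $|A|=\lfloor3n/4\rfloor$. Label each pair $uv$ in $A$ with an independent random point $g_{uv}\in\Omega$. The edges of $H$ are
\begin{itemize}
\item all triples with two vertices in $A$ and one in $B$;
\item all triples $uvx$ with $u,v\in A$, $x\in W$ and $g_{uv}\in S_x$;
\item the edges of $K$.
\end{itemize}
Then $\chi(H)\geq\chi(K)>k$. Deleting the edges of $K$ leaves a $(2,1)$-colourable 3-graph with classes $A$ and $B\cup W$.

We check that every neighbourhood is independent. If $u,v\in A$ then
\[
N(uv)=B\cup\{x\in W:g_{uv}\in S_x\}.
\]
The only edges inside $B\cup W$ are those of $K$, so this set is independent by Lemma \ref{borsuk:lem} (ii). A pair with exactly one vertex in $A$ has its neighbourhood inside the independent set $A$. A pair in $W$ has the same neighbourhood as it has in $K$. All other pairs have empty neighbourhoods.

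As $n\to\infty$, a vertex $w$ has $\mu(L(w))=3/8+o(1)$ if $w\in A$, and $\mu(L(w))=9/16+o(1)$ if $w\in B$. Since $W$ is fixed, the law of large numbers shows that, with probability tending to one, every $w\in W$ satisfies
\[
\mu(L(w))\geq\frac9{16}\left(\frac23-\eps\right)-o(1)\geq\frac38-\eps.\qedhere
\]
\end{proof}

We bound the chromatic number of $K$ by a topological argument of the kind used by Alon, Frankl and Lov\'asz \cite{AFL} for Kneser hypergraphs. Let $\mathbb S_d$ be the unit sphere of $\mathbb C^d$ and let $\omega=e^{2\pi i/3}$.

\begin{theorem}[see Dold \cite{D}]\label{dold:thm}
If $d>k$ then there is no continuous map $\Phi:\mathbb S_d\to\mathbb S_k$ satisfying $\Phi(\omega z)=\omega\Phi(z)$ for all $z$.
\end{theorem}

\begin{proof}[Proof of Lemma \ref{borsuk:lem}]
Let $\Omega=\mathbb S_{k+1}$, with the uniform measure. For $x\in\Omega$ and a small $\theta>0$ put
\[
S_x=\{g\in\Omega:|\langle x,g\rangle|>\theta,\ \ \theta<\arg\langle x,g\rangle<4\pi/3-\theta\},
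\]
where the inner product is linear in $x$. For random $g$ the number $\langle x,g\rangle$ is almost surely non-zero, and its argument is uniform. Hence (i) holds if $\theta$ is small enough.

Set $\rho=\min\{1/5,\theta\sin\theta\}$. Let $V(K)\subseteq\Omega$ be a finite set such that the open balls of radius $\rho$ about its points cover $\Omega$. Declare $x_0x_1x_2$ to be an edge if there is a $z\in\Omega$ with $\|x_j-\omega^jz\|<\rho$ for $j=0,1,2$. The points of such a triple are more than $\sqrt3-2\rho>6\rho$ apart, and in particular they are distinct.

Every edge satisfies $\|x_0+x_1+x_2\|<3\rho$. Thus each neighbourhood lies in a ball of radius $3\rho$ and so contains no edge. Hence $K$ is $F_{3,2}$-free.

Suppose that $g\in S_{x_0}\cap S_{x_1}\cap S_{x_2}$, with $x_0,x_1,x_2,z$ as above. The number $\omega^j\langle z,g\rangle$ is within $\theta\sin\theta$ of $\langle x_j,g\rangle$. It is therefore non-zero, with argument in $(0,4\pi/3)$, for each $j$. This is impossible, since any three equally spaced points on a circle meet every closed arc of angle $2\pi/3$. This proves (ii).

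Finally, suppose that $V(K)$ is partitioned into independent sets $U_1,\ldots,U_k$. For $1\leq c\leq k$ and $z\in\Omega$ define
\[
f_c(z)=\sum_{x\in U_c}\max\{0,\rho-\|x-z\|\},\qquad
\Psi_c(z)=\sum_{j=0}^2\omega^{-j}f_c(\omega^jz).
\]
The map $\Psi=(\Psi_1,\ldots,\Psi_k)$ is continuous and $\Psi(\omega z)=\omega\Psi(z)$. It must vanish at some $z$, as otherwise $\Psi/\|\Psi\|$ would contradict Theorem \ref{dold:thm}. Since the $f_c$ are real, this gives $f_c(z)=f_c(\omega z)=f_c(\omega^2z)$ for every $c$. Some $f_c(z)$ is positive, and the corresponding $U_c$ then contains an edge, a contradiction.
\end{proof}

\section{Nearly $(2,1)$-colourable 3-graphs}\label{upper:sec}
Say that a 3-graph of order $n$ is \emph{$\eta$-nearly $(2,1)$-colourable} if deleting at most $\eta n^3$ edges makes it $(2,1)$-colourable. This places no restriction on the sizes of the classes or on the number of missing edges.

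\begin{theorem}\label{upper:thm}
There is an absolute constant $\eta>0$ with the following property. For every $\eps>0$ there is a $C$ such that every $F_{3,2}$-free, $\eta$-nearly $(2,1)$-colourable $3$-graph $H$ with $\delta(H)\geq3/8+\eps$ satisfies $\chi(H)\leq C$.
\end{theorem}

Note that $\eta$ does not depend on $\eps$. Together with Theorem \ref{lower:thm}, this shows that the chromatic threshold of this class of 3-graphs is exactly $3/8$.

For disjoint vertex sets $A,B$ we write $AA$, $AB$ and $BB$ for the sets of pairs inside $A$, between $A$ and $B$, and inside $B$. The main tool is the next lemma, which is proved in Section \ref{reg:sec}.

\begin{lemma}\label{type:lem}
For every $0<\tau<1/10$ there is a $C(\tau)$ such that the following holds. Let $H$ be $F_{3,2}$-free and let $A,B\subseteq V(H)$ be disjoint and non-empty. Then $V(H)$ can be partitioned into at most $C(\tau)$ classes, each of which is assigned a graph $G$ on $A\cup B$ with these properties.
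\begin{itemize}
\item[(i)] For each $w$ in the class, the pairs of $L(w)$ that lie in $A\cup B$ but are not in $G$ have measure at most $5\tau$.
\item[(ii)] Let $X\in\{A,B\}$, $R\in\{AA,AB,BB\}$ and $2\leq s\leq4$. If $G[X]$ contains $K_s$ then some $u\in X$ satisfies
\[
\mu(R\setminus L(u))\geq\left(1-\frac1s\right)\mu(G\cap R)-5\tau.
\]
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{upper:thm}]
Let $\tau>0$ be a sufficiently small absolute constant and put $\eta=\tau^2$. Given $\eps$, let $0<\sigma<\tau$ be sufficiently small compared with $\eps$. We may assume that $n\geq1/\sigma$, since $\chi(H)\leq n$. Suppose, for a contradiction, that $\chi(H)>\max\{C(\tau),C(\sigma)\}$. All constants implied by $O(\cdot)$ are absolute.

Choose a partition $V_0\cup V_1$ for which at most $\eta n^3$ edges are \emph{bad}, meaning that they do not have exactly two vertices in $V_0$. Write $|V_0|=an$ and $|V_1|=bn$. At most $3\tau n$ vertices lie in more than $\tau n^2$ bad edges. Let $A\subseteq V_0$ and $B\subseteq V_1$ consist of the other vertices. Then
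\begin{equation}\label{typ:eq}
\begin{aligned}
\mu(L(u)\cap AB)&\geq3/8-O(\tau)\quad\text{for all }u\in A,\\
\mu(L(v)\cap AA)&\geq3/8-O(\tau)\quad\text{for all }v\in B.
\end{aligned}
\end{equation}
At least one of $A,B$ is non-empty, so by \eqref{typ:eq} both are. Moreover $a^2\geq3/8-O(\tau)$, and so $a\geq3/5$.

\medskip\noindent\emph{Step 1: we show that $a=3/4+O(\sqrt\tau)$.}

Apply Lemma \ref{type:lem} to $A,B,\tau$. Some class contains an edge $w_1w_2w_3$. Let $G$ be the graph of this class, and let $\alpha,\beta,\gamma$ be the measures of its intersections with $AA,AB,BB$. By Lemma \ref{link:lem} (i) each pair of $G$ belongs to at most two of the links $L(w_j)$. Hence $2\mu(G)\geq3\cdot\frac38-O(\tau)$, that is
\begin{equation}\label{G:eq}
\alpha+\beta+\gamma\geq9/16-O(\tau).
\end{equation}
Lemma \ref{type:lem} (ii) and \eqref{typ:eq} give three implications:
\begin{align*}
G[B]\text{ has an edge}&\implies\alpha\leq2a^2-3/4+O(\tau),\\
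G[A]\text{ has an edge}&\implies\beta\leq4ab-3/4+O(\tau),\\
G[A]\text{ has a triangle}&\implies\beta\leq3ab-9/16+O(\tau).
\end{align*}

Suppose first that $G[A]$ has no edge. Then \eqref{G:eq} gives $a^2\leq7/16+O(\tau)$. By Lemma \ref{link:lem} (i), one of the $w_j$, say $w$, satisfies
\[
\mu(L(w)\cap AB)\leq\tfrac23\mu(AB)\leq0.32+O(\tau),
\]
where we have used $ab\leq6/25$. We also have $\mu(L(w)\cap AA)=O(\tau)$.

Let $Y$ be the set of $v\in B$ such that $wvv'$ is an edge for some $v'\in B$, and write $|Y|=yn$. For such $v$ and $v'$, no pair of $L(v')$ lies inside $N(wv)\cap A$. By \eqref{typ:eq} we have $\mu(AA\setminus L(v'))\leq1/16+O(\tau)$, so
\[
|N(wv)\cap A|\leq(1/4+O(\tau))n.
\]
It follows that $\mu(L(w)\cap AB)\leq2ab-2y(a-1/4)+O(\tau)$. All pairs of $L(w)\cap BB$ lie in $Y$, and therefore
\[
\mu(L(w))\leq\min\{0.32,\ 0.48-0.7y\}+y^2+O(\tau).
\]
Here $0\leq y\leq0.4$. Use the first term of the minimum when $y\leq0.23$ and the second otherwise. In both ranges we get $\mu(L(w))\leq0.373+O(\tau)<3/8$, a contradiction. So $G[A]$ has an edge.

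If $G[B]$ also has an edge then
\[
\alpha+\beta+\gamma\leq2a^2+4ab+b^2-3/2+O(\tau)\leq1/2+O(\tau),
\]
contradicting \eqref{G:eq}. Thus $\gamma=0$. If $G[A]$ is triangle-free then Mantel's theorem gives
\[
\alpha+\beta\leq a^2/2+4ab-3/4+O(\tau)\leq11/28+O(\tau),
\]
again contradicting \eqref{G:eq}. So $G[A]$ has a triangle, and $\alpha+\beta$ is at most $O(\tau)$ more than
\begin{equation}\label{square:eq}
a^2+3ab-\frac9{16}=\frac9{16}-2\left(a-\frac34\right)^2.
\end{equation}
Comparing this with \eqref{G:eq} completes Step 1.

\medskip\noindent\emph{Step 2: we extend $A,B$ to a partition of $V(H)$.}

From now on $o(1)$ denotes a quantity that tends to zero with $\tau$, uniformly in $H$, $\eps$ and the vertices concerned. By Step 1 we have $\mu(AB)=3/8+o(1)$. Hence \eqref{typ:eq} shows that $\mu(AB\setminus L(u))=o(1)$ for every $u\in A$. By averaging there is a set $B_1\subseteq B$, omitting $o(1)n$ vertices, such that $\mu(AA\setminus L(v))=o(1)$ for every $v\in B_1$.

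We claim that every vertex $w$ satisfies $\mu(L(w)\cap BB)=o(1)$. Let $yn$ be the number of $v\in B_1$ such that $wvv'$ is an edge for some $v'\in B_1$. We may assume that $y>0$. Then Lemma \ref{link:lem} (i) gives $\mu(L(w)\cap AA)=o(1)$, and Lemma \ref{link:lem} (ii) gives $|N(wv)\cap A|=o(1)n$ for each such $v$. Thus
\[
3/8\leq\mu(L(w))\leq3/8-3y/2+y^2+o(1).
\]
This forces $y=o(1)$, proving the claim.

Let $B'$ be the set of vertices whose links meet $AA$, and let $A'=V(H)\setminus B'$. If $w\in B'$ then $w$ lies in an edge with two vertices of $A$, so $\mu(L(w)\cap AB)=o(1)$ by Lemma \ref{link:lem} (i). In particular $A\subseteq A'$. Also $B\subseteq B'$ by \eqref{typ:eq}, so $|A'|=(3/4+o(1))n$. The claim and the minimum degree condition now give
\begin{equation}\label{clean:eq}
\begin{aligned}
\mu(L(v)\cap A'A')&\geq3/8-o(1)&&\text{for all }v\in B',\\
D(u):=\mu(A'B'\setminus L(u))&=o(1)&&\text{for all }u\in A'.
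\end{aligned}
\end{equation}
Any three vertices of $A'$ have a common pair in their links, so $A'$ is independent.

Fix $u\in A'$ and suppose that $vv'\in L(u)\cap B'B'$. By \eqref{clean:eq} we have $\mu(A'A'\setminus L(v'))\leq3/16+o(1)$, so Lemma \ref{link:lem} (ii) gives $|N(uv)\cap A'|\leq0.44n$. Thus $v$ lies in at least $0.3n$ pairs of $A'B'\setminus L(u)$. At most $2D(u)n$ vertices of $B'$ can do so, and hence
\[
\mu(L(u)\cap B'B')\leq4D(u)^2\leq D(u)/9.
\]
Since $A'$ is independent, we conclude that
\begin{equation}\label{deg:eq}
3/8\leq\mu(L(u))\leq\mu(A'B')-\tfrac89D(u)\qquad\text{for all }u\in A'.
\end{equation}

\medskip\noindent\emph{Step 3: we obtain a contradiction.}

Apply Lemma \ref{type:lem} again, this time to $A',B',\sigma$. Some class contains an edge. Let $G$ now denote its graph, and let $\alpha,\beta,\gamma$ be the measures of the intersections of $G$ with $A'A',A'B',B'B'$. The argument for \eqref{G:eq} gives
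\begin{equation}\label{G2:eq}
\alpha+\beta+\gamma\geq\tfrac32\left(\tfrac38+\eps-5\sigma\right)\geq9/16+\eps.
\end{equation}

As $\beta+\gamma\leq7/16+o(1)$, the graph $G[A']$ has an edge. Lemma \ref{type:lem} (ii) and \eqref{clean:eq} then give $\beta=o(1)$. Since $\gamma\leq1/16+o(1)$, it follows that $\alpha\geq1/2-o(1)$.

If $G[B']$ had an edge then Lemma \ref{type:lem} (ii) and \eqref{clean:eq} would give $\alpha\leq3/8+o(1)$. If $G[A']$ were $K_4$-free then Tur\'an's theorem would give the same bound. Hence $\gamma=0$ and $G[A']$ contains $K_4$.

So some $u\in A'$ has $D(u)\geq3\beta/4-5\sigma$. Write $|A'|=a'n$ and $|B'|=b'n$. Then \eqref{deg:eq} yields $\beta\leq3a'b'-9/16+O(\sigma)$, and by the identity \eqref{square:eq}
\[
\alpha+\beta+\gamma\leq a'^2+3a'b'-9/16+O(\sigma)\leq9/16+O(\sigma).
\]
This contradicts \eqref{G2:eq}.
\end{proof}

\section{Questions}\label{qu:sec}
By Theorem \ref{upper:thm}, any construction that improves on $3/8$ must stay a fixed distance from all $(2,1)$-colourable 3-graphs. We know of no such construction.

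\begin{question}
Is $\delta_\chi(F_{3,2})=3/8$?
\end{question}

The number of colours in Theorem \ref{upper:thm} comes from the regularity lemma and is presumably far too large.

\begin{question}
What minimum degree forces a large $F_{3,2}$-free $3$-graph to be $2$-colourable?
\end{question}

\section{Classifying links by regularity}\label{reg:sec}
It remains to prove Lemma \ref{type:lem}. Sorting vertices by the way they meet a regular partition is a standard approach to chromatic thresholds of graphs (see \cite{ABGKM}). We apply it to the incidence graph between pairs and vertices.

In a bipartite graph, a pair of sets $(X,Y)$ is \emph{$\xi$-regular} if, whenever $X'\subseteq X$ and $Y'\subseteq Y$ satisfy $|X'|\geq\xi|X|$ and $|Y'|\geq\xi|Y|$, the edge densities of $(X',Y')$ and $(X,Y)$ differ by at most $\xi$. We use the following form of the regularity lemma, in which the parts need not have equal sizes.

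\begin{theorem}[Szemer\'edi \cite{Sz}, see also \cite{Tao}]\label{reg:thm}
For every $\xi>0$ there is an $M$ such that the following holds. Take a bipartite graph with classes $P$ and $V$, each partitioned into at most three sets. Then these partitions have refinements $\{P_i\}$ and $\{V_j\}$, each with at most $M$ parts, such that the sum of $|P_i||V_j|$ over the pairs that are not $\xi$-regular is at most $\xi|P||V|$.
\end{theorem}

\begin{proof}[Proof of Lemma \ref{type:lem}]
Let $V=A\cup B$ and $P=AA\cup AB\cup BB$, and join $p\in P$ to $u\in V$ when $p\in L(u)$. Apply Theorem \ref{reg:thm} to these partitions with $\xi=\tau^2/2$. Let $d_{ij}$ be the density of $(P_i,V_j)$. Call $V_j$ \emph{good} if the parts $P_i$ forming an irregular pair with it have total size at most $\tau|P|$. The parts that are not good contain at most $\tau n$ vertices in all.

The \emph{type} of a vertex $w\in V(H)$ consists of two sets:
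\begin{itemize}
\item the set $I$ of indices $i$ with $|L(w)\cap P_i|\geq\tau|P_i|$;
\item the set $\Gamma$ of pairs $(j,j')$, possibly with $j=j'$, such that $V_j,V_{j'}$ are good and at least $\tau|V_j||V_{j'}|$ ordered pairs $(u,v)\in V_j\times V_{j'}$ satisfy $uv\in L(w)$.
\end{itemize}
Partition $V(H)$ by type. There are at most $C(\tau)=2^{M+M^2}$ classes. To the class of type $(I,\Gamma)$ assign the graph
\[
G=\Bigl\{uv\in\bigcup_{i\in I}P_i:\ (u,v)\in V_j\times V_{j'}\text{ for some }(j,j')\in\Gamma\Bigr\}.
\]

Let $w$ have this type. The pairs of $L(w)$ in parts $P_i$ with $i\notin I$ have measure at most $\tau$. The pairs meeting a part that is not good have measure at most $2\tau$. The remaining pairs of $(L(w)\cap P)\setminus G$ number at most $\tau n^2/2$, and so have measure at most $2\tau$. This proves (i).

For (ii) we need the following claim: if $i\in I$, $(j,j')\in\Gamma$, and both $(P_i,V_j)$ and $(P_i,V_{j'})$ are $\xi$-regular, then $\min\{d_{ij},d_{ij'}\}<\tau$.

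Suppose not, and let $Q=L(w)\cap P_i$. By regularity, all but at most $\xi|V_j|$ vertices $u\in V_j$ satisfy
\[
|Q\cap L(u)|\geq(\tau-\xi)|Q|\geq\xi|P_i|.
\]
For each such $u$, all but at most $\xi|V_{j'}|$ vertices $v\in V_{j'}$ satisfy $Q\cap L(u)\cap L(v)\neq\emptyset$. Since $2\xi<\tau$, we can choose such a pair $(u,v)$ with $uv\in L(w)$. This contradicts Lemma \ref{link:lem} (i) and proves the claim.

Now suppose that $G[X]$ contains a copy of $K_s$ with vertices in $V_{j_1},\ldots,V_{j_s}$. These parts need not be distinct. They are good and lie in $X$, and $(j_t,j_{t'})\in\Gamma$ whenever $t\neq t'$. The parts $P_i$ that form an irregular pair with any of them have total measure at most $4\tau$. For every other $i\in I$, the claim shows that $d_{ij_t}\geq\tau$ for at most one value of $t$, so
\[
\frac1s\sum_{t=1}^s(1-d_{ij_t})\geq1-\frac1s-\tau.
\]
Choose $t$ uniformly from $\{1,\ldots,s\}$ and then $u$ uniformly from $V_{j_t}$. Multiply the last inequality by $\mu(P_i)$ and sum over those of these indices $i$ for which $P_i\subseteq R$. Since $G\subseteq\bigcup_{i\in I}P_i$, we obtain
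\[
\mathbb E\,\mu(R\setminus L(u))\geq\left(1-\frac1s\right)\mu(G\cap R)-5\tau.
\]
Some choice of $u$ attains this bound, which proves (ii).
\end{proof}

\end{document}
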